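\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\erfc}{\operatorname{erfc}}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{thm}{Theorem}
\renewcommand{\thesection}{\Roman{section}}

\begin{document}
\title{The Ginibre evolution beyond the spectral edge:\\ first passage times and extreme eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how far the spectrum of the stationary real Ginibre evolution strays from the disc of radius $\sqrt N$ during a time interval, and how long it takes to reach a given level. Over any fixed interval, the maxima of the spectral radius and of the largest real part are both $\sqrt N+\sqrt{\frac12\log N}$ with explicit Gumbel fluctuations. With probability tending to one they are attained by real eigenvalues, although at a fixed time the extreme eigenvalues are non-real. The first time at which a real level $x$ becomes an eigenvalue is asymptotically exponential, with an explicit rate, whenever $x-\sqrt N\to\infty$. We also show that the two-time spin correlation function at coinciding points is a persistence probability.
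\end{abstract}

\section{Introduction}

Write $B_t$ for the $N\times N$ real matrix whose entries are independent standard Brownian motions started at zero. Following Tribe and Zaboronski \cite{TZ}, whose process is $B_{t/2}$, we call it the real Ginibre evolution. Removing the diffusive growth gives the stationary Ornstein--Uhlenbeck process
\[
X_t=e^{-t}B_{e^{2t}},
\]
whose entries have covariance $e^{-|t-s|}$. Each $X_t$ has the law of the real Ginibre matrix $G$, which has independent standard Gaussian entries. For large $N$ its eigenvalues fill the disc of radius $\sqrt N$, with spacing of order one.

Our subject is the behaviour along the evolution of
\[
r_1(M)=\max_{\lambda\in\operatorname{Spec}M}\operatorname{Re}\lambda,\qquad
r_2(M)=\max_{\lambda\in\operatorname{Spec}M}|\lambda| .
\]
In May's model \cite{May}, the equilibrium with Jacobian $M-x$ is stable when $r_1(M)<x$. The condition $r_2(M)<x$ plays the same role for the map $M/x$. If the interactions drift slowly, one wants to know how long stability lasts and how it is lost. (We always refer to the instantaneous Jacobian. For the different question of rapidly varying coefficients, see \cite{Fer}.)

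At a fixed time the answer is known. By Rider and Sinclair \cite{RS} and Cipolloni, Erd\H{o}s, Schr\"oder and Xu \cite{CESX},
\begin{equation}\label{static}
r_1(G)-\sqrt N\sim\sqrt{\tfrac18\log N},\qquad r_2(G)-\sqrt N\sim\sqrt{\tfrac14\log N}
\end{equation}
in probability, while the largest real eigenvalue is only $\sqrt N+O(1)$. So the extreme eigenvalues are non-real. This is the basis of the expectation that large random systems lose stability through a Hopf bifurcation \cite{AS}. Fixed-time upper tails are studied in \cite{BLO}.

The closest dynamical result is due to Ma and Meng \cite{MM}. For \emph{complex} matrices they prove that the spectral radius converges to a Brown--Resnick process on time windows of length of order $(N\log N)^{-1/2}$. Other work on the complex evolution concerns single bulk eigenvalues \cite{BD}, linear statistics \cite{BCH} and parametric correlations \cite{FL}. We know of no earlier limit law for the extremes over a macroscopic time interval, nor of any for the extremes of the real evolution.

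The real case has the extra difficulty that eigenvalues collide on the real axis and leave it, and that the eigenvalue condition numbers there have infinite second moment. Tribe and Zaboronski avoided following individual eigenvalues by using the spin variables
\[
s_x(M)=\sgn p_M(x),\qquad p_M(x)=\det(x-M),
\]
defined here up to a factor $(-1)^N$. Weighting a real eigenvalue by its spin removes the absolute value from the Jacobian of Edelman's transformation \cite{EKS}. This allowed them to compute a signed two-time density and its bulk limit.

The main result of this paper is the limit law of $\max_{t\le T}r_m(X_t)$ for $m=1,2$. It shows that the fixed-time picture is reversed: the records are set by real eigenvalues. The link with \cite{TZ} is that a lower bound on a capacity can be obtained from a \emph{signed} measure. The signed two-time density therefore controls hitting times, and it turns out to give the sharp constant.

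Section \ref{results} states and discusses the results. Section \ref{calc} computes the two-time function at finite $N$. Section \ref{hit} finds the law of the time at which a real level is reached. Section \ref{nonreal} shows that non-real eigenvalues do not get there first. Section \ref{refl} treats the reflection principle.

\section{Discussion of results}\label{results}

The basic quantity is the rate
\[
\Lambda=\Lambda_N(x)=\frac{x^Ne^{-x^2/2}}{2^{N/2}\Gamma(N/2)},
\]
which decreases on $[\sqrt N,\infty)$.

\begin{thm}\label{t1} (Largest excursions of the spectrum.)
Let $m\in\{1,2\}$, $N\to\infty$, and let $T=T_N$ satisfy $T\sqrt{\log N}\to\infty$. Define $x_T>\sqrt N$ by $mT\Lambda_N(x_T)=1$, and put $L_T=x_T-N/x_T$. Then for every real $u$,
\begin{equation}\label{gumbel}
\Pp\Big(\max_{0\le t\le T}r_m(X_t)\le x_T+\frac{u}{L_T}\Big)\to\exp(-e^{-u}),
\end{equation}
and with probability tending to one the maximum is attained only by real eigenvalues. In particular, for fixed $T>0$,
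\begin{equation}\label{fixedT}
\Pp\Big(\max_{0\le t\le T}r_m(X_t)\le\sqrt N+\sqrt{\tfrac12\log N}+\frac{u}{\sqrt{2\log N}}\Big)\to\exp\Big(-\frac{mT}{2\sqrt\pi}\,e^{-u}\Big).
\end{equation}
For $m=1$, the limit (\ref{gumbel}) holds for all $T\ge N^{-1/4}$.
\end{thm}

Compare (\ref{fixedT}) with (\ref{static}). The two functionals now share the same centring, and it contains no $\log\log N$ term.

Here is a heuristic explanation. At distance $r$ beyond the edge, real eigenvalues have density of order $e^{-r^2}$, and non-real ones roughly $e^{-2r^2}$. At one instant the latter win because they have a circle of length $\sqrt N$ at their disposal. In unit time the edge is renewed about $\sqrt N$ times. For the spectral radius, the two expected counts are then about $\sqrt Ne^{-r^2}$ and $Ne^{-2r^2}$, and \emph{both} reach order one at $r^2=\frac12\log N$. The real eigenvalues win by a factor of only $\sqrt{\log N}$ in the rate, so estimates with logarithmic losses could not decide the contest.

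Theorem \ref{t1} is deduced from a statement about first passage times. Let $\tau_1$ be the first time $t\ge0$ at which $x$ is an eigenvalue of $X_t$, and $\tau_2$ the first time at which $x$ or $-x$ is one.

\begin{thm}\label{t2} (Lifetime of stability.)
Let $m\in\{1,2\}$ and $a>0$.

(i) Along any sequence with $N\ge3$ and $x-\sqrt N\to\infty$,
\[
\Pp(m\Lambda\tau_m>a\mid X_0)\to e^{-a}\quad\text{in probability.}
\]

(ii) Suppose that $N\to\infty$, $x>\sqrt N$ and $\Lambda=o(\sqrt{\log N})$. Then with probability tending to one, no non-real eigenvalue of $X_t$ has modulus at least $x$ for any $t\le a/\Lambda$, and
\[
\inf\{t\ge0:r_m(X_t)\ge x\}=\tau_m .
\]
\end{thm}

In May's model with drifting interactions, part (ii) says that stability is lost through a zero eigenvalue rather than an imaginary pair.

Part (i) is a Kramers-type law that is uniform in the dimension. The use of capacities for such laws is standard \cite{BEGK}, and the exponential limit is what the clumping heuristic \cite{Al} predicts. However, $1/\Lambda$ may be far \emph{shorter} than the relaxation time of $X$, which equals one, so the usual spectral gap argument does not apply. Even then, knowing $X_0$ does not help to predict $\tau_m$. By the Markov property, it follows that the maxima over disjoint fixed time intervals are asymptotically independent.

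We expect the restrictions on $T$ in Theorem \ref{t1} to be optimal for $m=2$, and optimal up to logarithms for $m=1$, with non-real eigenvalues dominating shorter intervals. We do not prove this, and we do not treat non-Gaussian entries.

The last result is exact, and explains why spins are suited to first passage problems.

\begin{thm}\label{t3} (Reflection principle.)
Let $A$ be an invertible real matrix, let $\theta_A=\inf\{t:\det(A+B_t)=0\}$, and let $g$ be a standard Gaussian vector in $\mathbb R^N$. Then for $t>0$,
\[
\Pp(\theta_A>t)=\E\big[\sgn\det A\cdot\sgn\det(A+B_t)\big]=\Pp\big(t|A^{-1}g|^2<1\big).
\]
\end{thm}

The tail of $\theta_A$ is expressed in \cite{DDMY} through a hypergeometric function of matrix argument. What we add is the elementary form and the interpretation: $\E[s_x(B_t)s_x(B_{t'})]$ is the probability that no eigenvalue visits $x$ during $[t,t']$. Since $|G^{-1}g|^2$ is a ratio $\chi_N^2/\chi_1^2$ of independent variables, the last time before $1$ at which $B_t$ is singular has the Beta$(N/2,1/2)$ law. For $N=1$ this is L\'evy's arcsine law. As $N\to\infty$ it gives the value $\erfc\sqrt{T/2t}$ found at the origin in \cite[Theorem 2]{TZ}.

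Theorem \ref{t2}(i) is proved in sections \ref{calc} and \ref{hit}. Theorems \ref{t2}(ii) and \ref{t1} are proved in section \ref{nonreal}. The proof of Theorem \ref{t3}, in section \ref{refl}, is independent of the rest.

\section{Calculation of the two-time correlation function}\label{calc}

\textbf{Notation.} Until section \ref{refl} we take $N\ge3$ and $x>\sqrt N$, and write
\[
\eps=1-\frac N{x^2},\qquad L=x\eps,\qquad \kappa=x\sqrt\eps,\qquad \tilde\rho=\frac\Lambda x,\qquad b_N=\frac{\Gamma(N/2)}{\sqrt\pi\,\Gamma(\frac{N-1}2)}\le\sqrt{\frac N{2\pi}} .
\]
Thus $\kappa^2=x^2-N=xL=L^2/\eps$ and $x-\sqrt N\le L\le2(x-\sqrt N)$. Note that $2\tilde\rho$ is the density of $\chi_N$ at $x$. The letters $C,c_0$ denote positive absolute constants. We have $\partial_x\log\Lambda=-L$, and $\Lambda_N(\sqrt N)\sim\sqrt{N/4\pi}$ by Stirling's formula. Hence
\begin{equation}\label{size}
c_0\sqrt N\,e^{-L^2}\le\Lambda\le C\sqrt N\,e^{-L^2/8}.
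\end{equation}
In particular $\tilde\rho\to0$ as $L\to\infty$. Distances between matrices are Euclidean.

\medskip\noindent
\textbf{A signed measure.} Let $\Sigma=\{M:p_M(x)=0\}$. For a unit vector $v$, let $\pi_v$ be the law of $G$ conditioned on $Gv=xv$. In an orthonormal basis beginning with $v$, a matrix with this law is
\begin{equation}\label{block}
M=\begin{pmatrix}x&h^T\\0&M'\end{pmatrix},
\end{equation}
where $h$ and $M'$ are independent and standard Gaussian. Put $J(M)=p_M'(x)=\det(x-M')$ and
\[
\nu=x^{1-N}\int J\,\pi_v\,dv,
\]
where $dv$ is the uniform probability on the sphere. This finite signed measure is carried by $\Sigma$. Its total mass is $1$, because $\E\det(x-M')=x^{N-1}$.

For $|c|<1$, let $(X,Y)$ be two Ginibre matrices whose corresponding entries have correlation $c$. Let $k_c$ be the density of this pair with respect to an independent pair, and define
\[
R(c)=\iint k_c(M_1,M_2)\,\nu(dM_1)\nu(dM_2).
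\]
Up to normalisation, $R$ is the modified two-point density of \cite{TZ} at coinciding points, which was computed there with Berezin integrals. We need it in another form, and derive that directly.

\medskip\noindent
\textbf{Evaluation of the Gaussian average.} Fix unit vectors $v_1,v_2$ and put
\[
\gamma=v_1\cdot v_2,\qquad \beta=\sqrt{1-\gamma^2},\qquad s=1-c^2,\qquad D=1-c^2\gamma^2,\qquad w=s\gamma^2/D .
\]
By Bayes' formula, $k_c\,\pi_{v_1}\otimes\pi_{v_2}$ is the law of $(X,Y)$ conditioned on $Xv_1=xv_1$ and $Yv_2=xv_2$, multiplied by a ratio of Gaussian densities. The rows of $(Xv_1,Yv_2)$ are independent with correlation $c\gamma$, so this ratio is
\begin{equation}\label{ratio}
D^{-N/2}\exp\Big(x^2-\frac{x^2(1-c\gamma^2)}{D}\Big)=D^{-N/2}\exp\Big(\frac{x^2cw}{1+c}\Big).
\end{equation}

Let $V=\{v_1,v_2\}^\perp$, of dimension $n=N-2$. Put $u_1=(v_2-\gamma v_1)/\beta$ and $u_2=(v_1-\gamma v_2)/\beta$. Then $v_i^\perp=\mathbb Ru_i\oplus V$ and $u_1\cdot u_2=-\gamma$. The conditioning does not affect $X|_V$ or $Y|_V$. Gaussian regression gives, under the conditioning,
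\[
\E Xu_1=\frac{c\beta x}{D}(v_2-c\gamma v_1),\qquad \operatorname{Cov}(Xu_1,Yu_2)=-\frac{c\gamma s}{D}\,I,
\]
and symmetrically for $\E Yu_2$.

Write the compressions of $x-X$ to $v_1^\perp$ and of $x-Y$ to $v_2^\perp$ as bordered matrices. Each consists of a corner entry, a row, a column and an $n\times n$ block, and the four pairs are independent of one another.
\begin{itemize}
\item The corners have mean $x-cx\beta^2/D=x(1-c+cw)$ and covariance $cw$.
\item The rows are centred, with cross-covariance $-c\gamma I$.
\item The columns are centred, with cross-covariance $-(c\gamma s/D)I$.
\item The blocks are $x-X'$ and $x-Y'$, for $c$-correlated Ginibre matrices $X',Y'$.
\end{itemize}
Distinct principal minors are orthogonal, so with $(n)_j=n!/(n-j)!$,
\[
S(c):=\E\det(x-X')\det(x-Y')=\sum_{j=0}^n(n)_jc^jx^{2(n-j)} .
\]
By Gaussian integration by parts, $S'(c)$ is the expected inner product of the two cofactor matrices. Expanding both determinants along their borders now gives
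\begin{equation}\label{JJ}
\E[J(X)J(Y)]=\big(x^2(1-c+cw)^2+cw\big)S(c)+c^2w\,S'(c).
\end{equation}

\medskip\noindent
\textbf{Integration over the eigenvectors.} The variable $\gamma$ has density $b_N(1-\gamma^2)^{(N-3)/2}$ on $(-1,1)$. We have $\gamma^2=w/(s+c^2w)$, $D=s/(s+c^2w)$ and $1-\gamma^2=D(1-w)$. Therefore the law of $\gamma$, weighted by $D^{-N/2}$, is carried to $s^{-1/2}b_Nw^{-1/2}(1-w)^{(N-3)/2}dw$ on $(0,1)$. Combining this with (\ref{ratio}) and (\ref{JJ}), we obtain the exact formula
\begin{align}
R(c)&=\frac{b_N}{\sqrt{1-c^2}}\int_0^1w^{-1/2}(1-w)^{\frac{N-3}2}\,e^{\frac{x^2cw}{1+c}}\,H_c(w)\,dw,\label{R}\\
H_c(w)&=\sum_{j=0}^{n}(n)_j\Big(\frac c{x^2}\Big)^j\Big[(1-c+cw)^2+\frac{(1+j)cw}{x^2}\Big].\nonumber
\end{align}
All the integrals converge absolutely, since $D\ge s>0$. For $c\ge0$, the inequality $(n)_j\le N^j$ gives
\begin{equation}\label{H}
H_c(w)\le\frac{(1-c+w)^2}{1-c+c\eps}+\frac{w}{x^2(1-c+c\eps)^2}.
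\end{equation}

Let $P_t$ be the semigroup of $X_t$ and put $h_c=\int k_c(\cdot,M)\nu(dM)$. In $L^2$ of the Ginibre law, $\langle h_c,h_{c'}\rangle=R(cc')$ and $P_th_c=h_{ce^{-t}}$. Expanding in Hermite polynomials shows that $R(c)=1+\sum_{j\ge1}a_jc^j$ with $a_j\ge0$. Thus $R$ increases on $[0,1)$, and for $c,t\ge0$,
\begin{equation}\label{mono}
|R(-c)-1|\le R(c)-1,\qquad R(ce^{-t})-1\le e^{-t}(R(c)-1).
\end{equation}

\section{Analysis of the first passage time}\label{hit}

In this section $L\to\infty$, with no other restriction on $N$.

\medskip\noindent
\textbf{Hitting times and energy.} For $q>0$ and $f$ in the Gaussian Sobolev space $H^1$, put
\[
\cE(f)=\E|\nabla f(G)|^2,\qquad \cE_q(f)=q\,\E f(G)^2+\cE(f).
\]
For an open or closed set $F$, let $\tau_F$ be its entrance time and $e_F(M)=\E(e^{-q\tau_F}\mid X_0=M)$. We use the following standard fact \cite[Section 4.3]{FOT}: $e_F\in H^1$, and $e_F$ is $\cE_q$-orthogonal to $f-e_F$ for every continuous $f\in H^1$ that equals $1$ on $F$. The constant $1$ is one such $f$. Hence, for all of them,
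\begin{equation}\label{cap}
q\,\E e^{-q\tau_F}=\cE_q(e_F)=\cE_q(f)-\cE_q(f-e_F).
\end{equation}
Taking $q=1/T$ gives
\begin{equation}\label{capT}
\Pp(\tau_F\le T)\le e\,\big(\E f(G)^2+T\cE(f)\big).
\end{equation}
From now on $q=\vartheta\Lambda$, with $\vartheta>0$ fixed.

\medskip\noindent
\textbf{A chi-square representation.} Put $\omega=(x^2-\chi^2_{N-1})/\kappa^2$. Comparing densities, we find that for $0<w<1$,
\begin{equation}\label{chi}
b_N(1-w)^{\frac{N-3}2}e^{x^2w/2}\,dw=\frac{\Pp(\eps\omega\in dw)}{\sqrt{2\pi}\,\tilde\rho}.
\end{equation}
Since $\kappa^4/N\ge L^2$ and $\kappa^2\ge L^2$, the usual chi-square tail bound gives
\[
\Pp(|\omega-1|>u)\le Ce^{-c_0L^2\min(u,u^2)} .
\]
The density of $\omega$ increases on $(0,1)$, so it is at most $Ce^{-c_0L^2}$ on $(0,\frac12)$. Consequently, if $f$ is continuous on $(0,\infty)$ and bounded by a constant times $\omega^{-1/2}e^{A\omega}$ for some $A$, then
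\begin{equation}\label{conc}
\E[f(\omega);\omega>0]\to f(1).
\end{equation}

\medskip\noindent
\textbf{The time integral of $R$.} We claim that
\begin{equation}\label{green}
\int_0^\infty e^{-qt}R(e^{-t})\,dt\le\frac1q+\frac{1+o(1)}\Lambda,\qquad
\int_0^\infty e^{-qt}R(-e^{-t})\,dt\le\frac1q+\frac{o(1)}\Lambda .
\end{equation}
For $c=e^{-t}$ we have $c/(1+c)=\frac12(1-\tanh\frac t2)$. Let $t_1=\eps/L$, so that $\kappa^2t_1=L$.

\emph{Short times.} For $t\le t_1$, (\ref{H}) gives $H_c(\eps\omega)\le\eps K(\omega)$, where $K(\omega)=(\omega+1/L)^2+\omega/L^2$. By (\ref{R}) and (\ref{chi}), uniformly in such $t$,
\[
R(e^{-t})\le\frac{(1+o(1))\kappa}{\Lambda\sqrt{4\pi t}}\;\E\Big[\omega^{-1/2}K(\omega)\,e^{-(1-o(1))\kappa^2\omega t/4};\ \omega>0\Big].
\]
Integrate over $t\le t_1$. The event $\omega\ge\frac12$ contributes at most
\[
(1+o(1))\Lambda^{-1}\E[K(\omega)/\omega;\omega\ge\tfrac12]=(1+o(1))/\Lambda,
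\]
and the event $\omega<\frac12$ at most $C\sqrt L\,e^{-c_0L^2}/\Lambda$. The same bound at $t=t_1$ gives
\[
R(e^{-t_1})\le C\kappa^2e^{-L/10}/\Lambda .
\]

\emph{Longer times.} We show that
\begin{equation}\label{long}
\int_{t_1}^\infty e^{-qt}(R(e^{-t})-1)\,dt=o(1/\Lambda).
\end{equation}
If $\eps\ge L^{-2}$, then $\kappa^2\le L^4$. By (\ref{mono}) the integral is at most $R(e^{-t_1})$, which proves (\ref{long}).

If $\eps<L^{-2}$, put $t_2=L\eps\le1/L$. The interval $[t_1,t_2]$ contributes at most $t_2R(e^{-t_1})\le CL^3e^{-L/10}/\Lambda$. By monotonicity it remains to show that $R(e^{-t_2})\le1+o(1)$. At $t=t_2$ we have $x^2t=L\kappa^2$ and $x^2t^2=L^4$. Thus
\[
(1-w)^{\frac{N-3}2}e^{\frac{x^2cw}{1+c}}\le e^{-\alpha w},\qquad \alpha=\tfrac12\big(x^2\tanh\tfrac t2-\kappa^2-3\big)\sim\frac{x^2t}4 .
\]
Also $H_c(w)\le(1+o(1))\big((t+w)^2/t+w/L^4\big)$, and $\alpha t\to\infty$. Therefore
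\[
R(e^{-t_2})\le(1+o(1))\frac{b_N}{\sqrt{2t}}\sqrt{\frac\pi\alpha}\;t\le(1+o(1))\frac{\sqrt N}x\le1+o(1).
\]
This proves (\ref{long}), and with it the first part of (\ref{green}).

\emph{Negative $c$.} For $c<0$, the sum $\sum_j(n)_j(c/x^2)^j$ alternates with decreasing terms, so it lies in $[0,1]$. Hence $H_c\le4+L^{-2}$. For $c\le-\frac12$,
\[
b_N\int_0^\infty w^{-1/2}e^{x^2cw/(1+c)}dw\le\sqrt{1+c}\le\sqrt{1-c^2},
\]
and for $c>-\frac12$ the factor $(1-c^2)^{-1/2}$ is bounded. So $R(c)\le C$ for all $c<0$. The times $t\le t_1$ therefore contribute at most $Ct_1=C\tilde\rho/\Lambda=o(1/\Lambda)$ to the second integral in (\ref{green}). For $t\ge t_1$ we use (\ref{mono}) and (\ref{long}). This completes the proof of (\ref{green}).

\medskip\noindent
\textbf{The lower bound.} Let $F_1=\Sigma$ and $F_2=\Sigma\cup(-\Sigma)$, so that $\tau_m=\tau_{F_m}$. Let $\nu_1=\nu$, and let $\nu_2$ be the average of $\nu$ and its image under $M\mapsto-M$. The corresponding two-time functions are $R_1=R$ and $R_2(c)=\frac12(R(c)+R(-c))$. Both increase on $[0,1)$.

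Let $U\supset F_m$ be open, and let $h$ be the density of $\nu_mP_t$ with respect to the Ginibre law. The Cauchy--Schwarz inequality for $\cE_q$, applied to $e_U$ and the resolvent of $h$, gives
\[
\Big(\int P_te_U\,d\nu_m\Big)^2=\langle e_U,h\rangle^2\le\cE_q(e_U)\int_0^\infty e^{-qs}R_m(e^{-2t-s})\,ds\le\cE_q(e_U)\int_0^\infty e^{-qs}R_m(e^{-s})\,ds .
\]
Since $e_U=1$ on $U$ and $0\le e_U\le1$, the left side tends to $1$ as $t\downarrow0$. This does not require $\nu_m$ to be positive. Now shrink $U$ to $F_m$, so that $\tau_U\uparrow\tau_m$. By (\ref{cap}) and (\ref{green}),
\begin{equation}\label{lower}
\E e^{-q\tau_m}\ge\frac m{m+\vartheta}-o(1).
\end{equation}

\medskip\noindent
\textbf{The neighbourhood of $\Sigma$.} Let $\sigma\le\sigma_2\le\dots\le\sigma_N$ be the singular values of $x-M$. When $\sigma<\sigma_2$, choose unit singular vectors with $(x-M)v=\sigma u$. The nearest point of $\Sigma$ is then $\hat M=M+\sigma uv^T$. From here on we write $w=(u\cdot v)^2$. Both $w$ and $\sigma_2$ take the same values at $M$ and at $\hat M$.

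Let $\mu$ be surface measure on $\Sigma$, weighted by the Ginibre density. In singular value coordinates, Lebesgue measure has the factor $\prod_{i<j}|\sigma_i^2-\sigma_j^2|$. So the map $(\hat M,\sigma)\mapsto M$ has Jacobian $\prod_{i\ge2}(1-\sigma^2/\sigma_i^2)\le1$. Moreover $|M|^2=|\hat M|^2-2\sigma x\,u\cdot v+\sigma^2$. The two unit normals at $\hat M$ lead to opposite signs of $p_M(x)$. Therefore, for $f\ge0$ and either sign,
\begin{equation}\label{tube}
\E\big[f(\hat G,\sigma);\ \pm p_G(x)>0\big]\le\int_\Sigma\int_0^\infty f(M,\sigma)\,e^{x\sigma\sqrt w}\,d\sigma\,\mu(dM).
\end{equation}

Under unweighted surface measure, $u$ and $v$ are independent and uniform, so $\mu(w=0)=0$. When $w>0$ the eigenvalue $x$ is simple, and its gradient has length $w^{-1/2}$. By the coarea formula, $\sqrt w\,\mu$ is the intensity at $x$ of real eigenvalues, marked by the matrix. Edelman's transformation (\ref{block}) has Jacobian $|J|$ \cite{EKS}, which identifies this intensity:
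\begin{equation}\label{palm}
\sqrt w\,\mu=\tilde\rho\,|\nu| .
\end{equation}
The variable $1/w$ is the self-overlap of the eigenvalue $x$. Fyodorov \cite[Theorem 2.1]{Fy} found its law under (\ref{palm}). In terms of $w\in(0,1)$, the density is
\[
\mathcal P(w)=\frac1{2\sqrt{2\pi}}(1-w)^{\frac{N-3}2}e^{x^2w/2-x^2}\sum_{k=0}^{N-1}\frac{x^{2k}}{k!}(N-1-k+kw).
\]

Put $Q(y)=e^{-y}y^{N-2}/(N-2)!$. Comparison with a geometric series gives, for $y>N$,
\begin{equation}\label{geom}
e^{-y}\sum_{k=0}^{N-2}\frac{y^k}{k!}\le\frac{Q(y)}{1-N/y},\qquad
e^{-y}\sum_{k=0}^{N-2}(N-1-k)\frac{y^k}{k!}\le\frac{Q(y)}{(1-N/y)^2}.
\end{equation}
By the duplication formula,
\begin{equation}\label{W}
W:=\frac{Q(x^2)}{\eps^2}=\frac{4\pi b_N\tilde\rho^2}{L^2}\le\frac{C\Lambda^2}{xL^2}.
\end{equation}
Using (\ref{geom}), and then (\ref{chi}) and (\ref{W}), we get
\begin{equation}\label{P}
\mathcal P(w)\,dw\le\frac{W(1+\kappa^2w)}{2\sqrt{2\pi}}(1-w)^{\frac{N-3}2}e^{x^2w/2}\,dw=\tilde\rho\Big(\frac1{L^2}+\frac w\eps\Big)\Pp(\eps\omega\in dw).
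\end{equation}
Together with (\ref{conc}), this shows that, uniformly for bounded $\kappa\sigma$,
\begin{equation}\label{expmom}
\int e^{x\sigma\sqrt w}\,d\mu\le(1+o(1))\frac\Lambda\kappa\,e^{\kappa\sigma}.
\end{equation}

\medskip\noindent
\textbf{The upper bound.} Fix $A>0$ and $\delta\ge0$. Define $g_\delta(M)=1$ if $p_M(x)\le0$, and otherwise
\[
g_\delta(M)=\frac{\big(e^{-(\kappa\sigma-\delta)_+}-e^{-A}\big)_+}{1-e^{-A}} .
\]
This function is Lipschitz and equals $1$ when $\sigma\le\delta/\kappa$. Since $|\nabla\sigma|=1$ almost everywhere, (\ref{tube}) and (\ref{expmom}) give
\begin{equation}\label{test}
\cE(g_\delta)\le\Big(\frac{e^\delta}{1-e^{-A}}+o(1)\Big)\Lambda,\qquad \E g_\delta(G)\le\Pp(p_G(x)<0)+O(\Lambda/\kappa^2)\to0 .
\end{equation}
Here $\Lambda/\kappa^2=\tilde\rho/L$, and $\Pp(p_G(x)<0)=\frac12\Pp(\chi_N>x)$ by Theorem \ref{t3} with the initial matrix $xI$.

Take $g=g_0$ if $m=1$, and $g(M)=\max(g_0(M),g_0(-M))$ if $m=2$. Put $\zeta=m/(m+\vartheta)$ and $f=\zeta+(1-\zeta)g$. Then $f=1$ on $F_m$, and
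\[
\frac{\cE_q(f)}q\le\zeta^2+\frac{(1-\zeta)^2m}{\vartheta(1-e^{-A})}+o(1).
\]
As $A\to\infty$, the first two terms on the right tend to $\zeta^2+(1-\zeta)^2m/\vartheta=\zeta$. By (\ref{cap}) and (\ref{lower}), $\limsup\E(f-e_{F_m})^2$ is therefore arbitrarily small for large $A$. Since $f\to\zeta$ in $L^2$, we conclude that
\[
\E(e^{-\vartheta\Lambda\tau_m}\mid X_0)\to\frac m{m+\vartheta}\quad\text{in }L^2,\quad\text{for every }\vartheta>0 .
\]
Apply the continuity theorem along subsequences on which this holds almost surely for all rational $\vartheta$. \textbf{Theorem \ref{t2}(i) is proved.}

\section{Non-real eigenvalues and the law of the maximum}\label{nonreal}

Throughout this section $L$ is larger than a suitable absolute constant, and $y=\operatorname{Im}z$.

\medskip\noindent
\textbf{One-point functions.} We use three exact formulae for $G$. They give the density $\rho_{\mathbb R}$ of real eigenvalues \cite{EKS}, the density $\rho_{\mathbb C}$ of non-real eigenvalues \cite{Ed}, and the density $\mathcal O$ of non-real eigenvalues weighted by their self-overlaps $O_\lambda$ \cite[Theorem 2.1]{WCF}. Here $O_\lambda$ is the squared condition number of $\lambda$, and no density is divided by $N$. Write $e(\xi)$ and $\bar e(\xi)$ for the two left sides in (\ref{geom}), evaluated at $\xi$. Then
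\begin{align*}
\rho_{\mathbb R}(x)&=\frac{e(x^2)}{\sqrt{2\pi}}+\tilde\rho\;\Pp(\chi_{N-1}\le x),\\
\rho_{\mathbb C}(z)&=\sqrt{\frac2\pi}\,|y|\,e^{2y^2}\erfc(\sqrt2|y|)\;e(|z|^2),\\
\mathcal O(z)&=\frac1\pi\Big(1+\sqrt{\frac\pi2}\,\frac{e^{2y^2}\erfc(\sqrt2|y|)}{2|y|}\Big)\bar e(|z|^2).
\end{align*}
Put $x_0=x-1/L$. For $\xi\ge x_0^2$ we have $1-N/\xi\ge\eps/2$ and $(\log Q)'(\xi)\le-\eps/2$. Also $Q(x_0^2)\le CQ(x^2)$. Hence (\ref{geom}) gives, for $|z|\ge x_0$,
\begin{equation}\label{dens}
\rho_{\mathbb C}(z)\le C\eps W e^{-\eps(|z|^2-x_0^2)/2},\qquad
\mathcal O(z)\le CW\Big(1+\frac1{|y|}\Big)e^{-\eps(|z|^2-x_0^2)/2}.
\end{equation}
It also gives $\rho_{\mathbb R}(x)-\tilde\rho\le\eps W$. Counting eigenvalues outside the disc and outside the half-plane, we get
\begin{equation}\label{init}
\Pp(r_2(G)\ge x)\le C(\tilde\rho+W),\qquad \Pp(r_1(G)\ge x)\le C(\tilde\rho+W/\kappa).
\end{equation}

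\medskip\noindent
\textbf{Eigenvalues away from the real axis.} Let $\Gamma$ be either the circle $|z|=x$ or the line $\operatorname{Re}z=x$. Define its effective length as $|\Gamma|=x$ in the first case and $|\Gamma|=\eps^{-1/2}$ in the second. For $0<\eta\le1/L$, put
\[
\Gamma_\eta=\Gamma\cap\{|y|\ge\eta\},\qquad \ell(z)=\tfrac12\min(|y|,1/L),\qquad \phi(z)=\Big(1-\frac{\dist(z,\Gamma_\eta)}{\ell(z)}\Big)_+ ,
\]
with $\phi=0$ on the real axis. On the support of $\phi$ we have $|y|\ge2\eta/3$ and $\dist(z,\Gamma)\le\ell$, and the local Lipschitz constant of $\phi$ is at most $2/\ell$.

The function $g_\Gamma(M)=\max_{\lambda\in\operatorname{Spec}M}\phi(\lambda)$ is continuous. It is absolutely continuous on every line, because along a line the eigenvalues are continuous algebraic functions. A simple eigenvalue satisfies $|d\lambda|\le\sqrt{O_\lambda}\,|dM|$. Therefore
\[
\cE(g_\Gamma)\le4\int_{\operatorname{supp}\phi}\ell^{-2}\mathcal O(z)\,d^2z .
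\]
For $|y|\le1$ the horizontal sections of the support have length at most $C\ell$, so this region contributes at most $CW\int_{2\eta/3}^1dy/(y\ell)$. For $|y|\ge1$ the support is a band of width at most $1/L$ on which $\ell=1/(2L)$. By (\ref{dens}), $g_\Gamma\in H^1$ and
\begin{equation}\label{far}
\cE(g_\Gamma)\le CW\big(\eta^{-1}+L\log L+L|\Gamma|\big),\qquad \E g_\Gamma(G)\le C\eps W|\Gamma|/L .
\end{equation}

\medskip\noindent
\textbf{Two eigenvalues near the real axis.} The bound (\ref{far}) diverges as $\eta\to0$, because of collisions. We treat those through singular values, which are Lipschitz. Take $\eta=\kappa^{-2}$. Let $\mathcal B$ be the closed set of matrices $M$ such that either
\begin{itemize}
\item[(a)] $M$ has at least two eigenvalues, counted with multiplicity, in $|z-x|\le2\eta$; or
\item[(b)] $p_M(x)=0$ and $p_M'(x)\le0$.
\end{itemize}
We claim that if $\dist(M,\mathcal B)\le\eta$ and $\sigma<\sigma_2$, then
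\begin{equation}\label{claim}
\sigma\le3\eta,\qquad\text{and either}\quad J(\hat M)\le0\quad\text{or}\quad\sqrt w\,\sigma_2\le40\eta .
\end{equation}

Suppose first that $M$ is within $j\eta$ of a matrix of type (a), and put $\Delta=(j+2)\eta$. The Schur decomposition of that matrix provides orthonormal $e_1,e_2\in\mathbb C^N$ and $b\in\mathbb C$ with
\[
|(x-M)e_1|\le\Delta,\qquad |(x-M)e_2-be_1|\le\Delta .
\]
Hence $\sigma\le\Delta$ and $\sigma_2\le|b|+2\Delta$. Since $|u^T(x-M)|=\sigma$, we also have $|b|\,|u^Te_1|\le2\Delta$. The component of $e_1$ orthogonal to $v$ has length at most $\Delta/\sigma_2$. If $\sigma_2\ge4\Delta$, then $|b|\ge\sigma_2/2$ and $|v^Te_1|\ge\frac12$, so
\[
\tfrac12|u\cdot v|\le|u^Te_1|+\Delta/\sigma_2\le5\Delta/\sigma_2 .
\]
Thus $\sqrt w\,\sigma_2\le10\Delta$, and this is trivial if $\sigma_2<4\Delta$. Taking $j=1$ proves (\ref{claim}) in this case.

Suppose next that $M$ is within $\eta$ of a matrix $M^*$ of type (b). Then $\sigma\le\eta$, and we may assume that $\sigma_2>3\eta$ and $J(\hat M)>0$. Along the segment from $M$ to $M^*$ we have $\sigma\le\eta$ and $\sigma_2>2\eta$. So the nearest point of $\Sigma$ moves continuously from $\hat M$ to $M^*$, and $J$ vanishes somewhere on the way. This gives a matrix within $2\eta$ of $M$ having $x$ as a multiple eigenvalue. The previous paragraph with $j=2$ completes the proof of (\ref{claim}).

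We now bound the $\mu$-measure of the two alternatives in (\ref{claim}). We have $(1-w)^{(N-3)/2}e^{x^2w/2}\le e^{(\kappa^2+3)w/2}$, so (\ref{P}) gives
\[
\mu(\sqrt w\le7/\kappa)\le CW/\kappa .
\]
By (\ref{palm}), the measure $\sqrt w\,\mu$ gives mass $\frac12(\rho_{\mathbb R}(x)-\tilde\rho)\le\eps W$ to $\{J\le0\}$. Splitting at $\sqrt w=7/\kappa$, we obtain
\[
\mu(J\le0)\le CW/\kappa+\kappa\eps W .
\]

For $\sigma_2$ we show that
\begin{equation}\label{sig2}
\mu(\sigma_2\le s)\le5\,\mu(\sqrt w\le s),\qquad s>0 .
\end{equation}
In the coordinates (\ref{block}), $\sigma_2$ is at least the smallest singular value of $x-M'$, and
\[
w^{-1}=1+|(x-M')^{-T}h|^2 .
\]
Under $|\nu|$, the vector $h$ is standard Gaussian given $v$ and $M'$. Fix $M'$ with $\|(x-M')^{-1}\|\ge1/s$. Then $w^{-1/2}\ge1/s$ with conditional probability at least $\Pp(\chi_1\ge1)>\frac14$, so
\[
\E_h[w^{-1/2}]\le s^{-1}+\E_h[w^{-1/2};\sqrt w\le s]\le5\,\E_h[w^{-1/2};\sqrt w\le s].
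\]
Integrating this and using (\ref{palm}) proves (\ref{sig2}).

If $\sqrt w\,\sigma_2\le40\eta$, then one of $\sqrt w$ and $\sigma_2$ is at most $7/\kappa$. Since $x\eta=1/L$, it follows from (\ref{tube}) and (\ref{claim}) that
\[
\Pp(\dist(G,\mathcal B)\le\eta)\le C\eta W(\kappa^{-1}+\kappa\eps)\le C\eta WL^2/\kappa .
\]
The function $g_{\mathcal B}=(1-\dist(\cdot,\mathcal B)/\eta)_+$ therefore satisfies
\begin{equation}\label{near}
\cE(g_{\mathcal B})\le C\kappa L^2W\le C\Lambda^2\sqrt\eps,\qquad \E g_{\mathcal B}(G)\le CW .
\end{equation}

\medskip\noindent
\textbf{Only real eigenvalues leave the disc.} Let $\mathcal G$ be the set of matrices whose eigenvalues in $|z|\ge x$ are all real, with at most one on each half-axis, counting multiplicity. This set is open.

Let $M\in\partial\mathcal G$. Its eigenvalues in $|z|>x$ are real, with at most one on each side. Since $M\notin\mathcal G$, there are two possibilities. The first is that $M$ has a non-real eigenvalue on the circle $|z|=x$. The second is that, after possibly replacing $M$ by $-M$, the point $x$ is a multiple eigenvalue, or is a simple one with exactly one real eigenvalue above it. In the second case $M$ is of type (b). A non-real eigenvalue on the circle with $|y|\le\eta$ puts $M$ or $-M$ in type (a).

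Hence $\max(g_\Gamma(M),g_{\mathcal B}(M),g_{\mathcal B}(-M))=1$ on $\partial\mathcal G$, where $\Gamma$ is the circle and $\eta=\kappa^{-2}$. For these choices, (\ref{far}) and (\ref{W}) give $\cE(g_\Gamma)\le C\kappa^2W\le C\Lambda^2/L$ and $\E g_\Gamma(G)\le CW$. Combining (\ref{capT}), (\ref{init}) and (\ref{near}), we obtain for every $T>0$
\begin{equation}\label{onlyreal}
\Pp\big(r_2(X_0)\ge x\ \text{ or }\ X_t\notin\mathcal G\text{ for some }t\le T\big)\le C\Big(\tilde\rho+\frac{\Lambda^2}x+T\Lambda^2\Big(\frac1L+\sqrt\eps\Big)\Big).
\end{equation}

Assume that $N\to\infty$ and $\Lambda=o(\sqrt{\log N})$, and take $T=a/\Lambda$. By (\ref{size}), $L\ge\frac12\sqrt{\log N}$ for large $N$, so $\Lambda/L\to0$. If $L^3\le x$ then $\sqrt\eps\le1/L$. Otherwise $\Lambda\le CL^3e^{-L^2/8}$. In both cases $\Lambda\sqrt\eps\to0$, so the right side of (\ref{onlyreal}) tends to zero.

Outside the event in (\ref{onlyreal}), continuity of the spectrum shows that $\inf\{t:r_m(X_t)\ge x\}$ and $\tau_m$ agree up to time $T$. By part (i), $\Pp(\tau_m>a/\Lambda)\to e^{-ma}$, and $a$ is arbitrary. \textbf{Theorem \ref{t2}(ii) is proved.}

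\medskip\noindent
\textbf{The law of the maximum.} Take $x=x_T+u/L_T$. By (\ref{size}), $L_T\to\infty$. Since $\partial_x\log\Lambda=-L$ and $1\le\partial_xL\le2$, we have $mT\Lambda_N(x)\to e^{-u}$. If $T\sqrt{\log N}\to\infty$, both parts of Theorem \ref{t2} apply, and
\[
\Pp\Big(\max_{t\le T}r_m(X_t)<x\Big)=\Pp(\tau_m>T)+o(1)\to\exp(-e^{-u}).
\]
The limit is continuous in $u$, so this gives (\ref{gumbel}). With probability tending to one, every eigenvalue of modulus at least $x$ during $[0,T]$ is real. Letting $u\to-\infty$ shows that the maximum is attained only by real eigenvalues. Finally, for $r=O(\sqrt{\log N})$,
\[
\Lambda_N(\sqrt N+r)=(1+o(1))\sqrt{N/4\pi}\;e^{-r^2},
\]
which gives (\ref{fixedT}).

It remains to treat $m=1$ and $N^{-1/4}\le T\le1$. At the level $x=x_T+u/L_T$ we then have $\Lambda=O(N^{1/4})$, and $L$ is of order $\sqrt{\log N}$. Let $\tau'$ be the first time at which $r_1(X_t)\ge x$. Since $\tau'\le\tau_1$, the lower bound (\ref{lower}) holds for $\tau'$.

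For the upper bound, fix $\delta>0$, let $\Gamma$ be the line, and take $\eta=\delta/\kappa$. A matrix with an eigenvalue $x+iy$, $|y|\le\eta$, has $\sigma\le\eta$. So $g=\max(g_\delta,g_\Gamma)$ equals $1$ on every matrix with an eigenvalue on $\Gamma$. By (\ref{far}) and (\ref{W}),
\[
\cE(g_\Gamma)=O(\kappa W)=O\Big(\frac{\Lambda^2}{L\kappa}\Big)=o(\Lambda),\qquad \E g_\Gamma(G)=O(W/\kappa)=o(1),
\]
because $L\kappa\ge N^{1/4}L^{3/2}$. Also $\Pp(r_1(X_0)\ge x)\to0$ by (\ref{init}). Use $f=\zeta+(1-\zeta)g$ in (\ref{cap}), with $\zeta=1/(1+\vartheta)$, and apply (\ref{test}). Letting $A\to\infty$ and $\delta\to0$, we obtain $\E e^{-\vartheta\Lambda\tau'}\to1/(1+\vartheta)$. Hence $\Pp(\tau'>T)\to\exp(-e^{-u})$. \textbf{Theorem \ref{t1} is proved.}

\section{Persistence probabilities via spin variables}\label{refl}

\textbf{Reflection.} On $\{\theta_A\le t\}$, choose measurably a unit vector $u$ with $u^T(A+B_{\theta_A})=0$. The reflection $I-2uu^T$, acting on the left, fixes $A+B_{\theta_A}$. By the strong Markov property it also preserves the conditional law of the later increments. Its determinant is $-1$, so $\sgn\det(A+B_t)$ has conditional mean zero on this event. On $\{\theta_A>t\}$ the sign equals $\sgn\det A$. This proves the first equality of Theorem \ref{t3}.

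\medskip\noindent
\textbf{The mean spin.} For every invertible matrix $K$,
\[
\sgn\det K=(2\pi t)^{-N/2}\int_{\mathbb R^N}\det K\;e^{-|Kv|^2/2t}\,dv ,
\]
and the absolute value of the integrand, with its prefactor, integrates to $1$. So for $K=A+B_t$ we may take the expectation inside the integral.

Fix $v\ne0$ and use an orthonormal basis beginning with $e_1=v/|v|$. The exponential involves only the first column of $K$. The tilted law of that column has mean $Ae_1/(1+|v|^2)$, and the determinant is linear in each of the independent columns. Hence
\[
\E\big[\det K\,e^{-|Kv|^2/2t}\big]=\det A\,(1+|v|^2)^{-N/2-1}\exp\Big(-\frac{|Av|^2}{2t(1+|v|^2)}\Big).
\]
The map $v\mapsto v'=v/\sqrt{1+|v|^2}$ sends $\mathbb R^N$ onto the unit ball, with Jacobian $(1+|v|^2)^{-N/2-1}$. Therefore
\[
\E\sgn\det(A+B_t)=\det A\int_{|v'|<1}(2\pi t)^{-N/2}e^{-|Av'|^2/2t}\,dv'=\sgn\det A\cdot\Pp\big(t|A^{-1}g|^2<1\big).
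\]
\textbf{Theorem \ref{t3} is proved.}

\end{document}
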